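\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{conj}{Conjecture}
\renewcommand{\theconj}{\Alph{conj}}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Q}{{\mathcal Q}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Syzygies, BGG, and a conjecture of Lazarsfeld and Popa]
{Exterior syzygies, the Bernstein-Gelfand-Gelfand correspondence,
and a conjecture of Lazarsfeld and Popa}
\author{Claude}
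\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a compact K\"ahler manifold of dimension $d$ and irregularity
$q>0$, with no irregular fibrations, and put $\chi=\chi(\omega_X)$.
Pareschi and Popa showed that $\chi\ge q-d$. Lazarsfeld and Popa
conjectured that this inequality is strict when $\chi\ge 2$ and $q$ is
large compared to $\chi$. We prove the conjecture, and show that
$q\ge\chi+3$ is enough. More precisely, if $q-d\ge 2$, then
\[
\chi\ge q-d+1 \quad\text{for $d\ge 3$},\qquad\qquad
\chi\ge q-d+2 \quad\text{for $q<2d$}.
\]
The proof identifies the graded Betti numbers of $H^*(X,\OO_X)$ over the
exterior algebra with cohomology numbers of a vector bundle of rank $\chi$
on $\P^{q-1}$. Le Potier's theorem then shows that, in degrees below $d$,
the minimal free resolution has at most $\chi-q+d+1$ strands.
\end{abstract}
\maketitle

\section{Introduction}
\label{sect:intro}

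\subsection{The cohomology of the structure sheaf}
\label{subs:coho}
Let $X$ be a compact, connected K\"ahler manifold of dimension $d$. Set
$V=H^1(X,\OO_X)$, and assume that the irregularity $q=\dim V$ is positive.
Cup product makes $A=H^*(X,\OO_X)$ a graded module over the exterior
algebra $E=\bigwedge V$. In particular, each $v\in V$ determines a complex
\begin{equation}
\label{eq:aomoto}
(A,v)\colon\qquad
0\longrightarrow A^0\xrightarrow{\ v\ }A^1\xrightarrow{\ v\ }\cdots
\xrightarrow{\ v\ }A^d\longrightarrow 0 .
\end{equation}
By Serre duality, the number $\chi=\sum_k(-1)^{d-k}\dim A^k$ is the Euler
characteristic of the canonical bundle $\omega_X$.

An \emph{irregular fibration} of $X$ is a surjective morphism $X\to Y$
with connected fibers, where $Y$ is a normal analytic variety,
$0<\dim Y<d$, and a smooth model of $Y$ has maximal Albanese dimension.
If $X$ has no such fibration, the work of Green and Lazarsfeld
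\cite{GL1}, \cite{GL2} implies that \eqref{eq:aomoto} is exact in degrees
less than $d$, for every $v\ne0$. In the language of hyperplane
arrangements, $A$ has no resonance below the top degree.

\subsection{The Castelnuovo-de Franchis inequality}
\label{subs:cdf}
A surface with no fibration onto a curve of genus at least two satisfies
$p_g\ge 2q-3$, that is, $\chi\ge q-2$. This is the classical inequality of
Castelnuovo and de Franchis. Catanese \cite{Ca} extended the underlying
criterion for the existence of a fibration to all dimensions. The
inequality for $\chi$ was extended by Pareschi and Popa \cite{PP}, by means
of the Evans-Griffith syzygy theorem \cite{EG}. If $X$ has no irregular
fibrations, their result reads
\begin{equation}
\label{eq:pp}
\chi\ge q-d .
\end{equation}

In \cite{LP}, Lazarsfeld and Popa assembled the complexes \eqref{eq:aomoto}
into a linear resolution of a vector bundle $\F$ of rank $\chi$ on
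$\P^{q-1}$. This gave a new proof of \eqref{eq:pp}, along with
inequalities among the Hodge numbers of $X$. Further inequalities of the
latter kind are due to Lombardi \cite{Lo} and Gonz\'alez-Alonso \cite{GA}.

\subsection{The borderline case}
\label{subs:border}
Equality holds in \eqref{eq:pp} for curves, for complex tori ($\chi=0$),
and for smooth theta divisors ($\chi=1$). When $\chi\ge2$ and $d$ is large,
equality would make $\F$ a non-split bundle of very small rank on a
projective space. This led to the following prediction.

\begin{conj}[Lazarsfeld-Popa, {\cite[Conjecture 3.9]{LP}}]
\label{conj:lp}
Let $X$ be an irregular compact K\"ahler manifold with no irregular
fibrations and with $\chi\ge2$. If $q$ is sufficiently large compared to
$\chi$, then $\chi>q-d$.
\end{conj}

The case $\chi=2$, $q\ge5$ is Proposition 3.10 of \cite{LP}. To our
knowledge, the conjecture has been open for every $\chi\ge 3$.

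More is known about equality when $d=2$, which lies outside the range of
the conjecture. Consider surfaces with $p_g=2q-3$ and no fibration onto a
curve of genus at least two. Schoen \cite{Sc} constructed examples with
$q=4$; see also \cite{CMR}. Mendes Lopes, Pardini and Pirola \cite{MPP}
showed that there are none with $q=5$. Very recently, Du and Ling
\cite{DL} showed that there are none with $q\ge6$.

\subsection{Syzygies over the exterior algebra}
\label{subs:syz}
Our starting point is an idea of Schenck and Suciu \cite{SS}. They study
the minimal free resolution of an Orlik-Solomon algebra over an exterior
algebra. Using the Bernstein-Gelfand-Gelfand (BGG) correspondence, in the
form developed in \cite{EFS} and \cite{EPY}, they identify each strand of
this resolution with an $\Ext$ module of a single module over a polynomial
ring. The geometry of that module, in their case the resonance variety,
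then controls the Betti numbers.

We apply the same identification to $A=H^*(X,\OO_X)$. As there is no
resonance, the $\Ext$ modules are cohomology modules of the bundle $\F^*$,
and a bound on the rank of $\F$ makes many of them vanish. The vanishing
comes from Le Potier's theorem. This use of it goes back to Ein's proof
\cite{Ein} of the Evans-Griffith theorem for vector bundles; see also
\cite[\S7.3]{La}. What we add is that, near the borderline, the vanishing
determines the module $A$ in all degrees below $d$. It therefore determines
the Chern classes of $\F$, and these are incompatible with its rank.

\subsection{Outline and Results}
\label{subs:results}
Throughout, we write
\[
s=q-d,\qquad e=\chi-s,\qquad
\mu_k\colon \textstyle\bigwedge^kV\longrightarrow A^k ,
\]
where $\mu_k$ is the product map. In the statements below, $X$ has no
irregular fibrations.

In \S\ref{sect:setup} we isolate the properties of $A$ that we need, and
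recall the bundle $\F$.

In \S\ref{sect:bgg} we express $\Tor^E(A,\C)$ through the cohomology of
$\F^*$. Theorem \ref{thm:strands} shows that, if $s\ge1$, then
\begin{equation}
\label{eq:introtor}
\Tor^E_i(A,\C)_j=0,\quad\text{whenever $j<d$ and $j-i>e$}.
\end{equation}
So the excess $e$ in \eqref{eq:pp} bounds the number of strands. In
particular, equality in \eqref{eq:pp} forces $A^k=\bigwedge^kV$ for all
$k<d$.

In \S\ref{sect:rel} we show that $\mu_k$ is injective as soon as
$d\ge\binom{s+k-1}{s}$.

In \S\ref{sect:bound} we combine these facts with a Chern class
computation. Assume $s\ge2$ and $d\ge 2$. If $\mu_k$ is bijective for $k<m$
and injective for $k=m$, then Theorem \ref{thm:general} gives
\begin{equation}
\label{eq:introgen}
\chi\ge\min\{q-2,\ q-d+m\}.
\end{equation}
With no hypothesis on the maps $\mu_k$, we obtain (Theorem \ref{thm:main}):
\begin{equation}
\label{eq:intromain}
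\chi\ge q-d+1\quad\text{if $d\ge3$},\qquad\qquad
\chi\ge q-d+2\quad\text{if $q<2d$}.
\end{equation}
The first inequality proves Conjecture \ref{conj:lp}, with the threshold
$q\ge\chi+3$ (Corollary \ref{cor:lp}). The second gives more than was
conjectured. Together with the results on surfaces quoted above,
\eqref{eq:intromain} shows that $\chi=q-d\ge2$ can occur in dimension
$d\ge 2$ only for $(d,q)=(2,4)$. We also deduce a bound for smooth
subvarieties of abelian varieties.

In \S\ref{sect:examples} we test the sharpness of these bounds, and state
a question that remains open.

\section{Modules without resonance}
\label{sect:setup}

Let $V$ be a complex vector space of dimension $q=n+1$. We let
$E=\bigwedge V$ and $S=\Sym(V^*)$, both generated in degree $1$. We write
$\P=\P^n$ for the space of lines in $V$, and $\Q=(V\otimes\OO)/\OO(-1)$ for
its universal quotient bundle. Chern classes on $\P$ are regarded as
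integers. Those of a globally generated bundle are non-negative.

\subsection{Admissible modules and the BGG bundle}
\label{subs:adm}
Apart from the two geometric applications in \S\ref{subs:lp} and
\S\ref{subs:abelian}, our arguments use only the following properties of
$H^*(X,\OO_X)$.

\begin{definition}
\label{def:adm}
Let $d\ge1$. A finite-dimensional graded $E$-module
$A=A^0\oplus\dots\oplus A^d$ is \emph{admissible} if:
\begin{enumerate}
\item $A^0$ is one-dimensional, spanned by an element $1$, and the map
$V\to A^1$, $v\mapsto v\cdot1$ is bijective;
\item for every nonzero $v\in V$, the complex $(A,v)$ is exact in all
degrees $k<d$.
\end{enumerate}
\end{definition}

For such a module we define $\chi$, $s$, $e$ as in the introduction, and
set $\mu_k(\sigma)=\sigma\cdot1$. Thus $\mu_0$ and $\mu_1$ are bijective.

The complexes $(A,v)$ are the fibers of a complex of vector bundles on
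$\P$. By condition (2), its differentials have constant rank. We get an
exact sequence
\begin{equation}
\label{eq:res}
0\to A^0\otimes\OO(-d)\to A^1\otimes\OO(1-d)\to\cdots\to
A^d\otimes\OO\to\F\to0,
\end{equation}
in which $\F$ is a globally generated vector bundle of rank $\chi$, called
the \emph{BGG bundle} of $A$. Its Chern polynomial is
\begin{equation}
\label{eq:chern}
c(\F)=\prod_{k=0}^{d-1}\bigl(1-(d-k)t\bigr)^{(-1)^{d-k}\dim A^k}
\pmod{t^{n+1}}.
\end{equation}
Note that $\dim A^d$ does not appear in this formula.

\begin{example}[Truncated exterior algebra]
\label{ex:trunc}
Let $A=E/E_{>d}$, with $1\le d\le n$. The Koszul complex is exact, so $A$
is admissible. The fiber of $\F$ at $[v]$ is $\bigwedge^d(V/\C v)$. Hence
\[
\F=\textstyle\bigwedge^d\Q,\qquad \chi=\displaystyle\binom{q-1}{d}.
\]
By \cite{Ma}, this module is $H^*(X,\OO_X)$ when $X$ is the $d$-th
symmetric product of a curve of genus $q$.
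\end{example}

\subsection{Two results from the literature}
\label{subs:facts}
The first one supplies admissible modules.

\begin{thm}[{\cite[Theorem A]{LP}}]
\label{thm:lpA}
Let $X$ be an irregular compact K\"ahler manifold with no irregular
fibrations, and let $A=H^*(X,\OO_X)$. Then the sequence \eqref{eq:res} is
exact, and the cokernel $\F$ is locally free of rank $\chi(\omega_X)$.
\end{thm}

A bounded exact sequence of vector bundles is exact on each fiber. So the
module $A$ in this theorem is admissible.

The second one is Le Potier's vanishing theorem, stated in its Serre dual
form.

\begin{thm}[\cite{LeP}, {\cite[\S7.3]{La}}]
\label{thm:lepotier}
Let $\G$ be an ample vector bundle of rank $r$ on a smooth complex
projective variety $Z$ of dimension $n$. Then $H^p(Z,\G^*)=0$ for all
$p\le n-r$.
\end{thm}

\section{The BGG correspondence and the strands of the resolution}
\label{sect:bgg}

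In this section, $A$ is admissible and $s\ge1$, that is, $d\le n$. The
\emph{$k$-th strand} of the minimal free resolution of $A$ over $E$ is the
part counted by the groups $\Tor^E_i(A,\C)_j$ with $j-i=k$.

\subsection{$\Tor^E$ as sheaf cohomology}
\label{subs:tor}
The next lemma is the sheaf version of \cite[Lemma 3.1]{SS}, which in turn
is a form of \cite[Theorem 4.3]{EFS}. We include the proof in order to fix
the indices.

\begin{lemma}
\label{lem:dictionary}
For $i\ge0$ and $0\le j-i\le d$, we have
\[
\bigl(\Tor^E_i(A,\C)_j\bigr)^*\cong H^{d-j+i}\bigl(\P,\F^*(j-d)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\{v_a\}$ and $\{x_a\}$ be dual bases of $V$ and $V^*$. The Cartan
resolution of $\C$ over $E$ has $i$-th term $E\otimes S_i^*$, generated in
degree $i$, and differential $\sum_a v_a\otimes x_a$. Hence
$\Tor^E_i(A,\C)_j$ is the homology of
\begin{equation}
\label{eq:cartan}
A^{j-i-1}\otimes S_{i+1}^*\longrightarrow A^{j-i}\otimes S_i^*
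\longrightarrow A^{j-i+1}\otimes S_{i-1}^* .
\end{equation}

Now dualize \eqref{eq:res} and twist by $\OO(j-d)$. This gives an exact
sequence
\[
0\to\F^*(j-d)\to\G^0\to\G^1\to\cdots\to\G^d\to0,\qquad
\G^p=(A^{d-p})^*\otimes\OO(j-d+p).
\]
Since $j-d+p\ge-d\ge-n$, the bundles $\G^p$ have no higher cohomology. So
$H^p(\P,\F^*(j-d))$ is the $p$-th cohomology of the complex with terms
\[
H^0(\P,\G^p)=(A^{d-p})^*\otimes S_{j-d+p}.
\]
Around $p=d-j+i$, this complex is the dual of \eqref{eq:cartan}, up to the
signs of the differentials.
\end{proof}

\subsection{A bound on the number of strands}
\label{subs:strands}
We can now turn the rank of $\F$ into information about the resolution.

\begin{thm}
\label{thm:strands}
If $j<d$ and $j-i>e$, then $\Tor^E_i(A,\C)_j=0$.
\end{thm}

\begin{proof}
By \eqref{eq:cartan}, we may assume $0\le i\le j$. Put $p=d-j+i$. Then
\[
p\le d-e-1=q-1-\chi=n-\chi .
\]
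By Lemma \ref{lem:dictionary}, we must show that $H^p(\P,\F^*(j-d))=0$.
This is clear if $\F=0$. Otherwise, $\F(d-j)$ is ample, because $\F$ is
globally generated and $d-j>0$. Its rank is $\chi$, so Theorem
\ref{thm:lepotier} applies.
\end{proof}

Since $\Tor^E_0(A,\C)_0=A^0\ne0$, the theorem forces $e\ge0$. This recovers
\eqref{eq:pp}.

\subsection{A Lefschetz property}
\label{subs:lefschetz}
The cases $i=0$ and $i=1$ of Theorem \ref{thm:strands} concern generators
and relations. They show that if $A$ agrees with $E$ in low degrees, then
it agrees with $E$ in all degrees below $d$.

\begin{cor}
\label{cor:lefschetz}
Suppose $\mu_k$ is surjective for $k\le e$, and injective for $k\le e+1$.
Then $\mu_k$ is bijective for all $k<d$, and
\[
c(\F)=c\bigl(\textstyle\bigwedge^d\Q\bigr).
\]
\end{cor}

\begin{proof}
Let $0<j<d$. The group $\Tor^E_0(A,\C)_j=A^j/VA^{j-1}$ vanishes by
hypothesis if $j\le e$, and by Theorem \ref{thm:strands} if $j>e$. By
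induction, $\mu_j$ is surjective for all $j<d$.

Let $J$ be the kernel of the map $E\to A$, $\sigma\mapsto\sigma\cdot1$. The
inclusion $E/J\hookrightarrow A$ is bijective in degrees less than $d$.
The degree $j$ part of the Cartan complex of a module involves only its
components of degree at most $j$. Therefore,
\[
\Tor^E_1(A,\C)_j\cong\Tor^E_1(E/J,\C)_j\cong(J/VJ)_j,\quad\text{for $j<d$}.
\]
This group vanishes by hypothesis if $j\le e+1$, and by Theorem
\ref{thm:strands} if $e+1<j<d$. So $J$ has no minimal generator of degree
less than $d$, and $J_j=0$ for all $j<d$.

Thus $\dim A^k=\binom qk$ for $k<d$. The last assertion follows from
\eqref{eq:chern} and Example \ref{ex:trunc}.
\end{proof}

When $e=0$, the hypotheses of the corollary hold automatically.

\section{Relations of low degree}
\label{sect:rel}

For $e>0$, Corollary \ref{cor:lefschetz} requires some injectivity. In this
section we show that it holds when $d$ is large compared to $s$. As before,
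$A$ is admissible and $s\ge1$.

\subsection{Decomposable elements}
\label{subs:dec}
For manifolds without irregular fibrations, the following fact is a
consequence of Catanese's theorem \cite{Ca}. Here is a proof valid for all
admissible modules.

\begin{lemma}
\label{lem:dec}
If $v_1,\dots,v_d\in V$ are linearly independent, then
$\mu_d(v_1\wedge\cdots\wedge v_d)\ne0$.
\end{lemma}

\begin{proof}
Let $W$ be the span of the $v_a$. Let $R=\Sym(W^*)=\C[y_1,\dots,y_d]$,
where the $y_a$ form the dual basis. Multiplication by
$\sum_a v_a\otimes y_a$ defines a complex of free $R$-modules
\[
L\colon\qquad 0\to A^0\otimes R\to A^1\otimes R\to\cdots\to A^d\otimes R .
\]
Its fiber at each nonzero point of $W$ is exact in degrees less than $d$.
So its homology in those degrees has finite length. The complex has length
$d=\dim R$, so the acyclicity lemma of Peskine and Szpiro \cite{PS} shows
that $L$ is a free resolution of the cokernel of its last map.

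The maps $\mu_k$ define a chain map $\varphi$ from the Koszul complex
$\bigwedge^\bullet W\otimes R$ to $L$. Suppose that
$\mu_d(v_1\wedge\cdots\wedge v_d)=0$. Then $\varphi$ vanishes on the last
term, so it lifts the zero map between the cokernels. Hence $\varphi$ is
null-homotopic. The differentials of both complexes have entries in
$(y_1,\dots,y_d)$, so $\varphi\otimes_R\C=0$. This is impossible, since
$\mu_0$ is bijective.
\end{proof}

\subsection{Injectivity of the product map}
\label{subs:inj}
To show that an element of $E$ survives in $A$, it is now enough to find a
nonzero decomposable multiple of it in degree $d$. For $k=2$, compare
\cite{GA}, where the ranks of the elements of $\ker\mu_2$ are studied.

\begin{prop}
\label{prop:inj}
If $k\ge1$ and $d\ge\binom{s+k-1}{s}$, then $\mu_k$ is injective. In
particular, $\mu_2$ is injective if $s<d$.
\end{prop}

\begin{proof}
The hypothesis implies $k\le d$. Let $0\ne\sigma\in\bigwedge^kV$, viewed
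as an alternating $k$-form on $V^*$. The \emph{radical} of $\sigma$ on a
subspace $T\subseteq V^*$ is the set of $f\in T$ such that the contraction
$\iota_f\sigma$ vanishes on $T$. If $\sigma|_T\ne0$, the radical has
codimension at least $k$ in $T$, with equality only if $\sigma|_T$ is
decomposable.

We construct subspaces $T_0\subset\cdots\subset T_s$ of $V^*$, with
$\dim T_l=k+l$, such that $\sigma|_{T_l}$ is nonzero and has an
$l$-dimensional radical. For $T_0$, take any $k$-dimensional subspace on
which $\sigma$ is nonzero. Given $T_l$ with $l<s$, put
\[
U=\{f\in V^*\mid(\iota_f\sigma)|_{T_l}=0\}.
\]
The codimension of $U$ is at most
$\binom{k+l}{k-1}\le\binom{k+s-1}{k-1}\le d$, so $\dim U\ge s>l$. On the
other hand, $U\cap T_l$ is the radical on $T_l$, which has dimension $l$.
Choose $f\in U\setminus T_l$, and let $T_{l+1}=T_l+\C f$. Since $\sigma$ is
alternating, the radical on $T_{l+1}$ contains both $f$ and the radical on
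$T_l$. It therefore has dimension $l+1$, as required.

In particular, $\sigma|_{T_s}$ is nonzero and decomposable. The annihilator
of $T_s$ in $V$ has dimension $q-k-s=d-k$; let $u_1,\dots,u_{d-k}$ be a
basis for it. Modulo the ideal generated by the $u_a$, we can write
$\sigma\equiv w_1\wedge\cdots\wedge w_k$, where the $u_a$ and $w_b$
together are linearly independent. Then
\[
u_1\wedge\cdots\wedge u_{d-k}\wedge\sigma=
u_1\wedge\cdots\wedge u_{d-k}\wedge w_1\wedge\cdots\wedge w_k .
\]
By Lemma \ref{lem:dec}, this element has nonzero image in $A$. Hence
$\mu_k(\sigma)\ne0$.
\end{proof}

\section{A lower bound for the Euler characteristic}
\label{sect:bound}

If $e$ is small, Corollary \ref{cor:lefschetz} says that $\F$ has the Chern
classes of $\bigwedge^d\Q$. We show that these do not fit a bundle of rank
less than $n-1$, and draw the consequences.

\subsection{The Chern classes of $\bigwedge^d\Q$}
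\label{subs:chern}

\begin{lemma}
\label{lem:chern}
If $2\le d\le n-1$, then $c_{n-1}\bigl(\bigwedge^d\Q\bigr)>0$ on $\P^n$.
\end{lemma}

\begin{proof}
We use induction on $d$. By \eqref{eq:chern}, we have
$c(\bigwedge^2\Q)=(1-2t)/(1-t)^{n+1}$. Thus,
\[
c_{n-1}\bigl(\textstyle\bigwedge^2\Q\bigr)=
\displaystyle\binom{2n-1}{n-1}-2\binom{2n-2}{n-2}
=\frac1n\binom{2n-2}{n-1}>0 .
\]

Now let $d\ge3$. Restriction to a hyperplane $H\cong\P^{n-1}$ does not
change the integer $c_{n-1}$. We have $\Q|_H=\Q'\oplus\OO_H$, where $\Q'$
is the universal quotient bundle of $H$. Hence
\[
\textstyle\bigwedge^d\Q|_H=\bigwedge^d\Q'\oplus\bigwedge^{d-1}\Q' .
\]
Both summands are globally generated, so every term in the Whitney formula
is non-negative. Keeping a single term, we find
\[
c_{n-1}\bigl(\textstyle\bigwedge^d\Q\bigr)\ge
c_1\bigl(\bigwedge^d\Q'\bigr)\cdot c_{n-2}\bigl(\bigwedge^{d-1}\Q'\bigr).
\]
The first factor equals $\binom{n-2}{d-1}$, which is positive. The second
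is positive by induction, since $2\le d-1\le n-2$.
\end{proof}

\subsection{The inequalities}
\label{subs:ineq}
We first give the general bound.

\begin{thm}
\label{thm:general}
Let $A$ be admissible, with $d\ge2$ and $s\ge2$. Let $m\ge1$, and suppose
$\mu_k$ is bijective for $k<m$ and injective for $k=m$. Then
\[
\chi\ge\min\{q-2,\ s+m\}.
\]
\end{thm}

\begin{proof}
Suppose $\chi<s+m$, so that $e+1\le m$. By Corollary \ref{cor:lefschetz},
we have $c(\F)=c(\bigwedge^d\Q)$. Since $s\ge2$, we have $d\le n-1$, and
Lemma \ref{lem:chern} gives $c_{n-1}(\F)\ne0$. So the rank $\chi$ of $\F$
is at least $n-1=q-2$.
\end{proof}

Our main result follows by choosing $m$.

\begin{thm}
\label{thm:main}
Let $A$ be admissible, with $d\ge 2$ and $s=q-d\ge2$. For instance, let
$A=H^*(X,\OO_X)$, where $X$ is a compact K\"ahler manifold of dimension
$d\ge2$, with $q\ge d+2$ and no irregular fibrations.
\begin{enumerate}
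\item If $d\ge3$, then $\chi\ge q-d+1$.
\item If $q<2d$, then $\chi\ge q-d+2$.
\item If $\chi\le q-3$ and $d\ge\binom{\chi}{s}$, then $\mu_k$ fails to be
surjective for some $k$ with $2\le k\le\chi-s$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Theorem \ref{thm:general} always applies with $m=1$. Since $d\ge3$, we
have $q-2\ge s+1$.

(2) Here $2\le s<d$. By Proposition \ref{prop:inj}, Theorem
\ref{thm:general} applies with $m=2$. If $d\ge4$, then $q-2\ge s+2$, and we
are done.

The remaining case is $d=3$, $s=2$, $n=4$. Suppose $\chi\le3$. Then
$e\le1$, so Corollary \ref{cor:lefschetz} gives $c(\F)=c(\bigwedge^3\Q)$.
On $\P^4$ we have $\bigwedge^3\Q\cong\Q^*(1)$, and so
\[
c(\F)=(1+t)^5/(1+2t)=1+3t+4t^2+2t^3+t^4 .
\]
Thus $c_4(\F)\ne0$, contradicting $\chi\le3$.

(3) For $1\le k\le e+1$ we have $\binom{s+k-1}{s}\le\binom{\chi}{s}\le d$,
so $\mu_k$ is injective by Proposition \ref{prop:inj}. Suppose $\mu_k$ is
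surjective for all $k\le e$. Then Theorem \ref{thm:general}, with $m=e+1$,
gives $\chi\ge\min\{q-2,\chi+1\}$. This contradicts $\chi\le q-3$. Finally,
$\mu_0$ and $\mu_1$ are always surjective.
\end{proof}

For a manifold $X$, Hodge symmetry turns the conclusion of (3) into the
following statement: $X$ carries a holomorphic $k$-form, with
$2\le k\le\chi-s$, which is not pulled back from its Albanese torus.

\subsection{The conjecture of Lazarsfeld and Popa}
\label{subs:lp}
Let $X$ be an irregular compact K\"ahler manifold such that $H^*(X,\OO_X)$
is admissible. By Theorem \ref{thm:lpA}, this includes all those with no
irregular fibrations.

\begin{cor}
\label{cor:lp}
If $\chi\ge2$ and $q\ge\chi+3$, then $\chi>q-d$. In particular, Conjecture
\ref{conj:lp} holds.
\end{cor}

\begin{proof}
Suppose $\chi\le q-d$. Then $s\ge2$, and $\chi=s$ because $e\ge0$. It
follows that $d=q-\chi\ge3$. This contradicts Theorem \ref{thm:main}(1).
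\end{proof}

The next statement extends \cite[Proposition 3.10]{LP} from $\chi=2$ to
$\chi=3$, in a stronger form.

\begin{cor}
\label{cor:small}
If $d\ge3$ and $\chi\le3$, then $q\le d+1$.
\end{cor}

\begin{proof}
Suppose $s\ge2$. Theorem \ref{thm:main}(1) gives $s=2$. Then $q<2d$, and
Theorem \ref{thm:main}(2) gives $\chi\ge4$, a contradiction.
\end{proof}

Combining Theorem \ref{thm:main} with the known results for surfaces, we
can determine the borderline case in all dimensions. This is the only place
where \cite{MPP} and \cite{DL} are used.

\begin{cor}
\label{cor:equality}
If $d\ge2$ and $\chi=q-d\ge2$, then $d=2$ and $q=4$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}(1), we have $d=2$. Hence $q\ge4$ and $p_g=2q-3$.
A fibration onto a curve of genus at least two would give independent
$v,w\in V$ with $vw=0$ in $A$, contrary to admissibility. By the
classification of surfaces, a K\"ahler surface with $q\ge3$ and no such
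fibration is of general type. So we may assume $X$ is projective and
minimal.

By \cite[Theorem 1.1]{MPP}, a surface with $q=5$ and no such fibration has
$p_g\ge8$. By \cite{DL}, a minimal surface of general type with $p_g=2q-3$
and $q\ge6$ does have such a fibration. Hence $q=4$.
\end{proof}

\subsection{Subvarieties of abelian varieties}
\label{subs:abelian}
When a Barth-Lefschetz theorem is available, we can take $m$ large in
Theorem \ref{thm:general}. The resulting bound grows with the dimension,
whereas \eqref{eq:pp} sees only the codimension.

\begin{cor}
\label{cor:abelian}
Let $B$ be an abelian variety of dimension $g$. Let $X\subset B$ be a
smooth, connected subvariety of dimension $d$, with ample normal bundle. If
$d+2\le g<2d$, then
\[
\chi(\omega_X)\ge\min\{g-2,\ d+1\}.
\]
\end{cor}

\begin{proof}
Put $m=2d-g+1\ge2$. By a theorem of Sommese \cite{So} (see also
\cite{De}), the restriction $H^k(B,\C)\to H^k(X,\C)$ is bijective for $k<m$
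and injective for $k=m$. It respects the Hodge decomposition. Hence $q=g$,
and the maps $\mu_k$ satisfy the hypothesis of Theorem \ref{thm:general}.

It remains to check that $H^*(X,\OO_X)$ is admissible. Every nonzero
holomorphic $1$-form $\alpha$ on $X$ is the restriction of an invariant
form on $B$. If $\alpha$ vanished along a curve, the normal bundle would
have a trivial quotient on that curve, contradicting ampleness. So $\alpha$
has finitely many zeros. By \cite[Proposition 3.4]{GL1}, the complex
$(H^0(X,\Omega_X^\bullet),\alpha\wedge)$ is then exact in degrees less than
$d$. Complex conjugation gives condition (2) of Definition \ref{def:adm}.
Since $s+m=d+1$, the claim follows.
\end{proof}

\section{Examples and Discussion}
\label{sect:examples}

\subsection{Sharpness}
\label{subs:sharp}
Our first example shows that the hypothesis $d\ge3$ in Theorem
\ref{thm:main}(1) is needed.

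\begin{example}[Tango bundles and Schoen surfaces]
\label{ex:tango}
Let $q\ge4$, and let $J\subset\bigwedge^2V$ be a general subspace of
codimension $2q-3$. The Grassmannian of planes in $V$ has dimension $2q-4$,
so $J$ contains no nonzero decomposable element. Thus
$A=\C\oplus V\oplus(\bigwedge^2V)/J$ is admissible, with $d=2$ and
$\chi=q-2$. As observed in \cite{LP}, its BGG bundle comes from Tango's
construction of bundles of rank $n-1$ on $\P^n$.

Schoen's surfaces \cite{Sc}, \cite{CMR} have $q=4$, $p_g=5$, and no
fibration onto a curve of genus at least two. By the Castelnuovo-de
Franchis theorem, their cohomology modules are admissible. So the exception
in Corollary \ref{cor:equality} does occur. Moreover, in the class of
manifolds considered in \S\ref{subs:lp}, the threshold $q\ge\chi+3$ cannot
be lowered.
\end{example}

\begin{example}[Symmetric products]
\label{ex:sym}
Let $X$ be the third symmetric product of a curve of genus $5$. By Example
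\ref{ex:trunc}, we have $d=3$, $q=5$ and $\chi=4=q-d+2$. So equality can
hold in Theorem \ref{thm:main}(2), and Corollary \ref{cor:small} does not
extend to $\chi=4$. More generally, the $(q-2)$-nd symmetric product of a
curve of genus $q$ has $s=2$ and $\chi=q-1$.
\end{example}

\begin{example}[Null-correlation bundles]
\label{ex:null}
Let $q\ge4$ be even, and let $d=q-2$. Choose a nondegenerate
$\sigma\in\bigwedge^2V$, put $\tau=\sigma^{d/2}$, and let
$A=E/(E_{>d}+\C\tau)$. For every $v\ne0$ we have $v\wedge\tau\ne0$, so
$\tau$ is not a multiple of $v$. It follows that $A$ is admissible. Its BGG
bundle is $(\bigwedge^d\Q)/\OO$, a twist of a null-correlation bundle. Here
$\mu_k$ is bijective for all $k<d$, and $\chi=q-2$. Thus the term $q-2$ in
Theorem \ref{thm:general} is attained by admissible modules with $d$
arbitrarily large.
\end{example}

\subsection{Beyond the borderline}
\label{subs:beyond}
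All the examples above with $s\ge2$ satisfy a bound that does not involve
$d$. This suggests the following.

\begin{question}
\label{q:strong}
Let $X$ be a compact K\"ahler manifold with no irregular fibrations and
with $q\ge d+2$. Is $\chi\ge q-2$?
\end{question}

By \eqref{eq:pp} and Theorem \ref{thm:main}, the answer is yes if $d\le3$,
and also if $d=4$ and $q\le7$. By Theorem \ref{thm:general}, it is yes if
$\mu_k$ is bijective for all $k\le d-2$. We do not know the answer in
general.

Theorem \ref{thm:main}(3) locates the difficulty. A counterexample with $d$
large compared to $\chi$ must carry holomorphic forms of degree between $2$
and $e$ that do not come from the Albanese torus. Such forms contribute to
the first $e+1$ strands of the resolution, about which Le Potier's theorem
says nothing.

\end{document}
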